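# The exact Morse index of the higher-dimensional critical catenoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith, Stern, Tran and Zhou determined the logarithm of the Morse index of the $n$-dimensional critical catenoid up to an error $O(\log^2 n)$. We determine the index itself. In every dimension it is given by the root of an explicit hypergeometric equation, and for every $n\ge100$ we solve this equation by a convergent series. We deduce a closed formula valid outside a sparse set of dimensions, and an asymptotic equivalent for the index. We also prove that the critical catenoid is nondegenerate modulo rotations in all but $O(\log^2N)$ dimensions $n\le N$.

## 1. Introduction

For $n\ge2$, let $M_n$ be the critical catenoid, the non-flat free boundary minimal hypersurface of revolution in the unit ball of $\mathbb R^{n+1}$. Let $\mathrm{MI}(n)$ and $\mathrm{Nul}(n)$ be the index and nullity of its second variation
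$$\int_{M_n}\big(|\nabla\phi|^2-|A|^2\phi^2\big)-\int_{\partial M_n}\phi^2 .$$

### Previous results

Devyver [D], Smith–Zhou [SZ] and Tran [T] proved that $\mathrm{MI}(2)=4$. Máximo–Nunes–Smith [MNS] proved that $\mathrm{Nul}(2)=2$.

In higher dimensions the best results known to us are those of Smith, Stern, Tran and Zhou [SSTZ]; see also the survey [L]. They computed $\mathrm{MI}(n)$ numerically for $n\le100$. Remarking that a closed formula is very hard to obtain, they proved that $\log \mathrm{MI}(n)\sim\sqrt n\log\sqrt n$. More precisely, their Theorems 3.6.4 and 3.6.5 show that the number of unstable spherical-harmonic degrees is $\sqrt n+O(\log n)$, and that
$$\log\mathrm{MI}(n)=\sqrt n\log\sqrt n+\sqrt n+O(\log^2n).\tag{1.1}$$
This determines $\mathrm{MI}(n)$ up to a factor $n^{O(\log n)}$.

### New results

Write $F={}_2F_1$ for the Gauss hypergeometric function. For a variable $x$, put
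$$d=n-1,\qquad \varepsilon=\frac1d,\qquad a=\frac{x}{2d},\qquad b=\frac{x+1}{2d},\qquad s=a+b .$$
Let $y_n=c^2$, where $c\in(0,1)$ is the unique solution of
$$\frac{c^{1-\varepsilon}}{\sqrt{1-c^2}}=\varepsilon\int_c^1\frac{t^{-\varepsilon}\,dt}{\sqrt{1-t^2}} .\tag{1.2}$$
As we check in Section 2, this is the free boundary condition defining $M_n$.

**Theorem 1.** *For every $n\ge2$, the equation*
$$2x(1+b)\,y_n\,F(a+1,b+2;\tfrac32;1-y_n)=(n+x)\,F(a,b+1;\tfrac12;1-y_n)\tag{1.3}$$
*has exactly one positive root $x_n$, and*
$$\mathrm{MI}(n)=1+\binom{n+k-1}{k}+\binom{n+k-2}{k-1},\qquad k=\lceil x_n\rceil .\tag{1.4}$$
*Moreover $\mathrm{Nul}(n)\ge n$, with equality if and only if $x_n\notin\mathbb Z$.*

Our main result solves (1.3). Let $W$ be the principal branch of the Lambert function, so that $W(z)e^{W(z)}=z$. For $n\ge100$ put
$$\ell=\log\frac n\pi,\qquad \tau=\frac{\ell}{n-2},\qquad g(t)=\frac1\tau W\big(\tau\sqrt n\,e^{t-\tau}\big),$$
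$$\kappa_n=\frac1\tau W\Big(\tau e^{-\tau}\sqrt{n-\pi^2/12}\Big).$$
Thus $\kappa_n$ is the positive solution of the elementary equation
$$\kappa^2\Big(\frac n\pi\Big)^{\frac{2(\kappa+1)}{n-2}}=n-\frac{\pi^2}{12}.\tag{1.5}$$

**Theorem 2.** *Let $n\ge100$, and let $\Theta$ be the explicit function (3.3).*

**(a)** *We have the identity*
$$x_n=g(0)+\sum_{j\ge1}\frac1{2^jj!}\,\frac{\mathrm d^{j-1}}{\mathrm dt^{j-1}}\Big[g'(t)\,\Theta(g(t))^j\Big]_{t=0}.$$
*The $j$-th term has modulus at most $\frac1{10}\sqrt n\,(40/n)^j$.*

**(b)** *We have $|x_n-\kappa_n|\le 4\log n/n$. In particular, (1.4) holds with $k=\lceil\kappa_n\rceil$ whenever $\operatorname{dist}(\kappa_n,\mathbb Z)>4\log n/n$.*

**(c)** *Formula (1.4) holds with $k=\lceil\kappa_n\rceil$ for all but $O(N^{1/3}\log^2N)$ dimensions $n\le N$.*

Part (a) and (1.4) give the index in every dimension beyond the table in [SSTZ]. To put (c) in scale, $k$ jumps about $\sqrt N$ times for $n\le N$, so the elementary formula locates almost every jump exactly.

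**Theorem 3.** **(a)** *There is a function*
$$\Phi(h,v)=1-v+\tfrac32v^2-hv-\tfrac{\pi^2}{24}h^2+\cdots,$$
*holomorphic near $0\in\mathbb C^2$, such that $x_n=\sqrt n\,\Phi(1/\sqrt n,\ell/\sqrt n)$ for all large $n$. Thus $x_n$ has a complete, convergent expansion, which begins*
$$x_n=\sqrt n-\ell+\frac{\frac32\ell^2-\ell-\frac{\pi^2}{24}}{\sqrt n}+O\Big(\frac{\ell^3}n\Big).$$

**(b)** *Let $\theta_n=\lceil x_n\rceil-x_n$. Then $(\theta_n)$ is equidistributed in $[0,1]$, and*
$$\begin{aligned}\log\mathrm{MI}(n)={}&\sqrt n\log\sqrt n+\sqrt n-\frac12\log^2n\\&+\frac12\Big(\log\pi-\frac12+\theta_n\Big)\log n+\frac12\log\frac e{2\pi}+O\Big(\frac{\log^3n}{\sqrt n}\Big).\end{aligned}$$

This determines $\mathrm{MI}(n)$ up to a factor $1+o(1)$. It identifies the error in (1.1) as asymptotic to $-\frac12\log^2n$, and shows that the next term oscillates.

**Theorem 4.** *For all but $O(\log^2N)$ dimensions $n\le N$ we have $\mathrm{Nul}(n)=n$. In these dimensions the kernel of the second variation is generated by rotations of the ball.*

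We do not prove that the exceptional set in Theorem 4 is empty.

### Methods and credit

The separation of variables and the reduction to Steklov eigenvalues follow [SSTZ] and [T]. In conformal coordinates, the Jacobi operator of the catenoid is known to have a $\operatorname{sech}^2$ potential [KP, §2.1], and such potentials are classically solved by hypergeometric functions. We use Gauss's connection formula in place of the perturbation argument of [SSTZ].

Theorem 4 uses the determinant method of Bombieri and Pila [BP], in its complex-analytic form (compare [BN], [CY]). The zero estimate that it needs comes from the monodromy of $\log n$ in Theorem 3(a).

## 2. Proof of Theorem 1

### 2.1. Geometry

We recall the setting of [SSTZ, §§2.1–2.3]. Up to scaling,
$$M_n=\{(\xi,f(\xi)\omega):|\xi|\le\xi_0,\ \omega\in S^{n-1}\},$$
where $f$ is even and
$$f(0)=1,\qquad f'^2=f^{2d}-1,\qquad f''=df^{2d-1},\qquad \xi_0f'(\xi_0)=f(\xi_0).$$
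Substituting $t=r^{-d}$ in
$$\frac{f(\xi_0)}{f'(\xi_0)}=\xi_0=\int_1^{f(\xi_0)}\frac{dr}{\sqrt{r^{2d}-1}}$$
gives (1.2) with $c=f(\xi_0)^{-d}$. The left side of (1.2) increases with $c$ and the right side decreases, so the solution is unique. Hence $y_n=f(\xi_0)^{-2d}$.

The second variation splits over spherical harmonics. Those of degree $m$ form a space of dimension $\binom{n+m-1}{n-1}-\binom{n+m-3}{n-1}$. On the product of $\phi(\xi)$ with such a harmonic, the second variation is a positive multiple of
$$q_m(\phi)=\int_{-\xi_0}^{\xi_0}(\phi'^2+V_m\phi^2)\,d\xi-\frac{\phi(\xi_0)^2+\phi(-\xi_0)^2}{\xi_0},$$
where
$$V_m=m(m+d-1)f^{2d-2}-d(d+1)f^{-2}.$$
We allow any real $m\ge0$, and treat even and odd $\phi$ separately. The equation $\phi''=V_m\phi$ has the following solutions [SSTZ, Lemmas 2.3.2 and 2.3.5]:
$$\begin{array}{ll}m=0:&\phi_0=f^{-d}(f-\xi f'),\\ m=1:&f^{-d}\ \text{ and }\ f^{-d}(ff'+\xi),\\ m=n:&f^n.\end{array}\tag{2.1}$$

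### 2.2. Counting

The even function $\phi_0$ is positive on $(-\xi_0,\xi_0)$ and vanishes at the endpoints. It is therefore the first Dirichlet eigenfunction. So $q_0\ge0$ on $H^1_0$, with equality only on $\mathbb R\phi_0$.

Consider first even functions with $m=0$. Those in $H_0^1$ have codimension one, so the index is at most one. It equals one because $q_0(\phi_0)=0$ and $q_0(\phi_0,1)=2\phi_0'(\xi_0)\ne0$. An element of the kernel would be a multiple of $\phi_0$, so the same identity shows that the nullity is zero.

In every other case $q_m$ is positive definite on the functions in $H^1_0$ of the given parity. Hence there is a solution $\phi$ of $\phi''=V_m\phi$ of that parity with $\phi(\xi_0)=1$. Put $\Lambda^\pm(m)=\xi_0\phi'(\xi_0)$, with $+$ for even and $-$ for odd. The function $\phi$ is $q_m$-orthogonal to $H_0^1$, so
$$\frac2{\xi_0}\big(\Lambda^\pm(m)-1\big)=q_m(\phi)=\min\{q_m(\psi):\psi\text{ of that parity},\ \psi(\xi_0)=1\}.$$
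Thus this sector has index one and nullity zero if $\Lambda^\pm(m)<1$. It has index zero and nullity one if $\Lambda^\pm(m)=1$, and is positive definite otherwise. The minimum formula also shows that the continuous functions $\Lambda^\pm$ are strictly increasing.

From (2.1) we get
$$\Lambda^-(1)=1,\qquad \Lambda^+(1)=-d,\qquad \Lambda^+(n)=n.$$
The odd functions therefore contribute $1$ to the index, from $m=0$. They contribute $n$ to the nullity, from $m=1$; these are the rotations.

There is a unique $x_n>0$ with $\Lambda^+(x_n+1)=1$. The unstable even degrees are $m=0,1,\dots,\lceil x_n\rceil$, and there is an even kernel exactly when $x_n\in\mathbb Z$. The sum of the multiplicities telescopes to give (1.4).

### 2.3. The even Jacobi fields

Let $m=x+1$, $y=f^{-2d}$ and $\vartheta=y\partial_y$. Put $D=f\partial_f=-2d\,\vartheta$. For $\xi\neq0$,
$$\phi''=f^{2d-2}\big[(1-y)(D^2-D)+dD\big]\phi .$$
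So the equation $\phi''=V_m\phi$ reads
$$(D-m)(D+m+d-1)\phi=y\,(D+d)(D-d-1)\phi .$$
With $\phi=y^{1/2+a}u$, it becomes
$$\vartheta(\vartheta+\tfrac12+s)u=y\,(\vartheta+a)(\vartheta+1+b)u.$$
This is the hypergeometric equation with parameters $(a,1+b;\frac32+s)$. Its solution analytic at $y=1$ gives
$$\phi=y^{1/2+a}F(a,1+b;\tfrac12;1-y).\tag{2.2}$$
This function is smooth and even in $\xi$, so it is the even solution, up to normalization.

At $\xi_0$ we have $\xi_0\partial_\xi=D$. Therefore
$$\Lambda^+(x+1)=\frac{D\phi}{\phi}\Big|_{y=y_n}=-(d+x)+2x(1+b)\,y_n\frac{F(a+1,b+2;\frac32;1-y_n)}{F(a,b+1;\frac12;1-y_n)} .$$
The equation $\Lambda^+(x+1)=1$ is (1.3). ∎

## 3. Rewriting the equation for $x_n$

From now on $n\ge100$, and we write
$$h=n^{-1/2}\le0.1,\qquad X=hx .$$
We have $\ell>3$. Since $h\ell$ decreases for $n\ge100$, we also have $h\ell\le0.35$.

### 3.1. The boundary parameter

The right side of (1.2) is at most $\varepsilon c^{-\varepsilon}\pi/2$. Hence $c\le\pi\varepsilon/2$, and
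$$y_n\le 2.47\,\varepsilon^2,\qquad y_n\le2.52\,h^4 .\tag{3.1}$$
Define $\eta=\frac n\pi(2c)^{1-\varepsilon}$.

**Lemma 3.1.** *We have*
$$\eta=\frac{(1-\varepsilon^2)\,\Gamma(1-\varepsilon)}{\Gamma(1-\varepsilon/2)^2\,S(\varepsilon,y_n)},\qquad S(\varepsilon,y)=\sum_{j\ge0}\binom{2j}j\frac{(2j+1)(1-\varepsilon)}{2j+1-\varepsilon}\Big(\frac y4\Big)^j,\tag{3.2}$$
*and $|\log\eta|\le3h^4$.*

*Proof.* The beta integral and the duplication formula give
$$\int_0^1\frac{t^{-\varepsilon}\,dt}{\sqrt{1-t^2}}=\frac{2^{\varepsilon-1}\pi\,\Gamma(1-\varepsilon)}{\Gamma(1-\varepsilon/2)^2}.$$
Add $\varepsilon\int_0^ct^{-\varepsilon}(1-t^2)^{-1/2}dt$ to both sides of (1.2). By the binomial series, the left side becomes $c^{1-\varepsilon}S(\varepsilon,y_n)/(1-\varepsilon)$. Since $n\varepsilon=1+\varepsilon$, this gives (3.2).

Termwise comparison gives $1\le S\le(1-y_n)^{-1/2}$. Also
$$0\le\log\frac{\Gamma(1-\varepsilon)}{\Gamma(1-\varepsilon/2)^2}=\sum_{j\ge2}\frac{\zeta(j)}j(1-2^{1-j})\varepsilon^j\le0.42\,\varepsilon^2.$$
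Hence $|\log\eta|\le1.01\varepsilon^2+0.42\varepsilon^2+0.51y_n\le3h^4$. ∎

### 3.2. The function $\Theta$

Set
$$P(y)=F(\tfrac12-a,-\tfrac12-b;\tfrac12-s;y),\qquad Q(y)=F(a,1+b;\tfrac32+s;y),$$
$$C=\frac{P-yP'/a}{Q+yQ'/(\frac12+b)}\bigg|_{y=y_n},\qquad G=\frac{4^s\,\Gamma(\frac12+s)\Gamma(\frac12-a)\Gamma(\frac12-b)}{\pi\,\Gamma(\frac12-s)\Gamma(1+a)\Gamma(1+b)} .$$
Using principal logarithms, define
$$\Theta(x)=\log\Big(1-\frac1n\Big)+\log\Big(1+\frac{x^2}{n(n+2x)}\Big)+\frac{n+2x}{n-2}\log\eta-\log G-\log C\tag{3.3}$$
on the domain
$$U=\{x\in\mathbb C:\operatorname{Re}x>0,\ 0.6<|X|<1.06\}.$$

**Lemma 3.2.** *The function $\Theta$ is holomorphic on $U$ and real on $U\cap\mathbb R$. It satisfies*
$$\Big|\Theta(x)-h^2\Big[\Big(1-\frac{\pi^2}{12}\Big)X^2-1\Big]\Big|\le26h^3.$$
*In particular $|\Theta|\le4h^2$ on $U$.*

*Proof.* On $U$ we have
$$|a|\ge0.3h,\qquad |a|,|b|\le0.59h,\qquad |s|\le1.13h .$$
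We estimate the terms of (3.3) in turn. The estimates show that every logarithm is evaluated near $1$, which gives holomorphy and reality.

*The first two terms.* Put
$$z=\frac{x^2}{n(n+2x)}=\frac{X^2h^2}{1+2Xh}.$$
Since $|1+2Xh|\ge1$, we have $|z|\le1.13h^2$ and $|z-X^2h^2|\le2.4h^3$. Now use $|\log(1+w)-w|\le|w|^2$ for $|w|\le\frac12$. The sum of the first two terms differs from $(X^2-1)h^2$ by at most $2.7h^3$.

*The third term.* By Lemma 3.1, its modulus is at most $1.24\cdot3h^4\le0.4h^3$.

*The term $\log G$.* We use the Taylor series
$$\log\Gamma(1+w)=-\gamma w+\sum_{j\ge2}\frac{\zeta(j)}j(-w)^j,$$
$$\log\frac{\Gamma(\frac12+w)}{\sqrt\pi}=-(\gamma+\log4)w+\sum_{j\ge2}(2^j-1)\frac{\zeta(j)}j(-w)^j .$$
In $\log G$ the linear terms cancel, leaving
$$\log G=\sum_{j\ge2}\frac{\zeta(j)}j\Big[(2^j-1)\big((-s)^j-s^j+a^j+b^j\big)-(-a)^j-(-b)^j\Big].$$
The term $j=2$ equals
$$\frac{\pi^2}6(a^2+b^2)=\frac{\pi^2h^2}{12}\cdot\frac{X^2+Xh+h^2/2}{(1-h^2)^2}.$$
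This is within $1.2h^3$ of $\pi^2X^2h^2/12$. Only odd $j$ involve $s$, so the terms with $j\ge3$ have total modulus at most
$$\frac{\zeta(3)}3\Big[\frac{2(2.26h)^3}{1-0.226^2}+\frac{2(1.18h)^3}{1-0.118}\Big]\le11.3h^3.$$

*The term $\log C$.* The ratios of consecutive Taylor coefficients of $P$ and $Q$ are, for $j\ge0$,
$$\frac{(j+\frac12-a)(j-\frac12-b)}{(j+1)(j+\frac12-s)}\qquad\text{and}\qquad\frac{(j+a)(j+1+b)}{(j+1)(j+\frac32+s)}.$$
Both have modulus at most $1$. For the first ratio at $j=0$ this holds because $0.559^2<0.387$. In all other cases it holds factor by factor.

So at $y=y_n$, each of $P-1$, $yP'$, $Q-1$ and $yQ'$ has modulus at most $y_n/(1-y_n)^2\le2.53h^4$. The numerator of $C$ is therefore within $8.7h^3$ of $1$, and the denominator is within $0.83h^3$ of $1$. Hence $|\log C|\le9.7h^3$.

Finally, $2.7+0.4+1.2+11.3+9.7<26$. ∎

**Lemma 3.3.** *A real $x\in U$ equals $x_n$ if and only if*
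$$x^2e^{2\tau(x+1)}=n\,e^{\Theta(x)}.\tag{3.4}$$

*Proof.* Gauss's connection formula [AS, 15.3.6] states that, for $0<y<1$ and $\delta=\nu-\alpha-\beta\notin\mathbb Z$,
$$\begin{aligned}F(\alpha,\beta;\nu;1-y)={}&\frac{\Gamma(\nu)\Gamma(\delta)}{\Gamma(\nu-\alpha)\Gamma(\nu-\beta)}F(\alpha,\beta;1-\delta;y)\\&+y^\delta\frac{\Gamma(\nu)\Gamma(-\delta)}{\Gamma(\alpha)\Gamma(\beta)}F(\nu-\alpha,\nu-\beta;1+\delta;y).\end{aligned}$$
We apply it to (2.2), where $\delta=-\frac12-s\in(-1,0)$. This gives $\phi=Ay^{-b}P+By^{1/2+a}Q$, with
$$A=\frac{\sqrt\pi\,\Gamma(\frac12+s)}{\Gamma(a)\Gamma(1+b)},\qquad B=\frac{\sqrt\pi\,\Gamma(-\frac12-s)}{\Gamma(\frac12-a)\Gamma(-\frac12-b)}.$$
Since $D-1=-2d(\vartheta+b-a)$, we obtain
$$\frac{(D-1)\phi}{2d}=Ay^{-b}(aP-yP')-By^{1/2+a}\big((\tfrac12+b)Q+yQ'\big).$$
Thus $\Lambda^+(x+1)=1$ if and only if $AaC=B(\frac12+b)c^{1+2s}$. By $\Gamma(w+1)=w\Gamma(w)$, this is equivalent to
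$$\frac{4\pi a^2(1+2s)}{(1+2b)^2}\,GC=(2c)^{1+2s}.$$
Now $1+2s=(n+2x)/d$ and $1+2b=(n+x)/d$. The two sides are therefore
$$\frac{\pi x^2(n+2x)}{d\,(n+x)^2}\,GC\qquad\text{and}\qquad\Big(\frac{\pi\eta}n\Big)^{\frac{n+2x}{n-2}}=\frac\pi n\,e^{-2\tau(x+1)}\,\eta^{\frac{n+2x}{n-2}}.$$
Since $(n+x)^2=n(n+2x)+x^2$, their equality is (3.4). ∎

## 4. Proof of Theorem 2

### Part (a)

On the right half-plane, $W$ is holomorphic and $|\operatorname{Im}W|<\pi$. Also $\operatorname{Re}W>0$ there. Indeed, this holds on the positive axis, and $W(z)=iv$ would give $\operatorname{Re}z=-v\sin v\le0$.

So $g$ is holomorphic near the disc $|t|\le\frac1{20}$, has positive real part, and satisfies
$$g\,e^{\tau(g+1)}=\sqrt n\,e^t,\qquad g'=\frac g{1+\tau g}.\tag{4.1}$$
On this disc it follows that
$$|g'|\le|g|\le e^{0.05}\sqrt n<1.06\sqrt n.$$
In turn, $\tau(|g|+1)\le1.16\,h\ell/0.98<0.42$, and so $|g|\ge e^{-0.47}\sqrt n>0.6\sqrt n$. Thus $g$ maps the disc into $U$.

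Put $T=\frac12\Theta\circ g$. By Lemma 3.2, $|T|\le2/n<\frac1{20}$ on the disc. By Rouché's theorem, the equation $t=T(t)$ has exactly one root $t_n$ there. The root is real, because $T$ commutes with complex conjugation. By (4.1) and Lemma 3.3,
$$x_n=g(t_n),\qquad 2t_n=\Theta(x_n),\qquad|t_n|\le2h^2.\tag{4.2}$$

Lagrange's theorem [WW, §7.32] says the following. If $g$ and $T$ are holomorphic on $|t|\le r$ and $|T|<r$ on the boundary, then the value of $g$ at the root of $t=T(t)$ is
$$g(0)+\sum_{j\ge1}\frac1{j!}\,(g'T^j)^{(j-1)}(0).$$
This is the asserted series. By Cauchy's estimate, its $j$-th term has modulus at most
$$\frac1j\,20^{j-1}\cdot1.06\sqrt n\,\Big(\frac2n\Big)^j\le\frac{\sqrt n}{10}\Big(\frac{40}n\Big)^j.$$

### Part (b)

We have $\kappa_n=g(t_*)$, where $2t_*=\log(1-\pi^2h^2/12)$. Both $t_n$ and $t_*$ lie in $[-2h^2,2h^2]$. Since $\tau>3h^2$, (4.1) gives $0<g'<g<\sqrt n$ on this interval.

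The number $X_n=hx_n=e^{t_n-\tau(x_n+1)}$ therefore satisfies
$$0<1-X_n^2\le2\tau(\sqrt n+1)+4h^2\le3h\ell .\tag{4.3}$$
By (4.2) and Lemma 3.2,
$$2|t_n-t_*|\le\Big(1-\frac{\pi^2}{12}\Big)(1-X_n^2)h^2+26h^3+h^4\le(0.54\,\ell+26.1)h^3 .$$
Hence
$$|x_n-\kappa_n|\le\sqrt n\,|t_n-t_*|\le\frac{0.27\,\ell+13.05}n\le\frac{4\log n}n .$$

### Part (c)

Suppose that $n$ is large and $\lceil x_n\rceil\ne\lceil\kappa_n\rceil$. Then some integer $j$ satisfies $|j-\kappa_n|\le4\log n/n$. Call such a $j$ *bad*. Taking logarithms in (1.5) gives
$$\log\frac n{j^2}=\frac{2(j+1)\ell}{n-2}+\frac{\pi^2}{12n}+O\Big(\frac{\log n}{n^{3/2}}\Big).$$
Put $\lambda=\log(j^2/\pi)$, so that the left side is $\ell-\lambda$. Since $j\sim\sqrt n$, the right side is $O(\lambda/j)$. Substituting this back gives $\log(n/j^2)=2\lambda/j+O(\lambda^2/j^2)$. Substituting once more gives
$$\log\frac n{j^2}=\frac{2\lambda}j+\frac{6\lambda-4\lambda^2+\pi^2/12}{j^2}+O\Big(\frac{\lambda^3}{j^3}\Big).$$
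Exponentiating, we get
$$n-j^2=\rho(j)+O(\lambda^3/j),\qquad\rho(j)=2j\lambda-2\lambda^2+6\lambda+\frac{\pi^2}{12}.$$
In particular, each large bad $j$ comes from only one $n$. As a function of a real variable, $\rho$ satisfies $\rho''(j)\sim4/j$.

Let $M$ be large. Suppose that $j_1<j_2<j_3$ are bad integers in $[M,2M]$ whose gaps $u=j_2-j_1$ and $w=j_3-j_2$ are both at least $\log^2M$. Let $r_i=n_i-j_i^2$ be the corresponding integers. By the mean value theorem for divided differences, for some $z\in[M,2M]$,
$$wr_1-(u+w)r_2+ur_3=(u+w)\Big[\frac{uw}2\rho''(z)+O\Big(\frac{\log^3M}M\Big)\Big].$$
Since $uw\ge\log^4M$, the right side is positive and is $O((u+w)^3/M)$. The left side is an integer, so $u+w\ge c_0M^{1/3}$ for an absolute constant $c_0>0$.

Every subinterval of $[M,2M]$ shorter than $c_0M^{1/3}$ thus contains $O(\log^2M)$ bad integers. So $[M,2M]$ contains $O(M^{2/3}\log^2M)$ of them. Summing over dyadic $M\le2\sqrt N$ proves (c). ∎

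## 5. Proof of Theorem 3

### Part (a)

Regard $h$ and $v$ as independent complex variables near $0$, and set
$$\varepsilon=\frac{h^2}{1-h^2},\qquad\tau=\frac{hv}{1-2h^2}.$$
At $(h,v)=(1/\sqrt n,\ell/\sqrt n)$ these take their earlier values.

Let $\eta(\varepsilon,y)$ be the right side of the formula for $\eta$ in (3.2), with $y$ in place of $y_n$. It is holomorphic near $(0,0)$, where it equals $1$. By the definition of $\eta$, the number $Y_n=n^2y_n$ solves
$$Y=\frac{\pi^2}4\,e^{-2\tau}\,\eta(\varepsilon,h^4Y)^{2/(1-\varepsilon)} .$$
At $h=0$ the right side is the constant $\pi^2/4$. The implicit function theorem gives a locally unique holomorphic solution $Y(h,v)$ with $Y(0,0)=\pi^2/4$. By Lemma 3.1, $Y_n\to\pi^2/4$. Hence $Y_n=Y(1/\sqrt n,\ell/\sqrt n)$ for large $n$.

In (3.3), now substitute
$$n=h^{-2},\qquad x=X/h,\qquad y_n=h^4Y(h,v),\qquad \eta=\eta(\varepsilon,h^4Y).$$
Then
$$a=\frac{Xh}{2(1-h^2)},\qquad b=a+\frac\varepsilon2,\qquad\frac{n+2x}{n-2}=\frac{1+2Xh}{1-2h^2},\qquad\frac{y_n}a=\frac{2h^3(1-h^2)Y}X .$$
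So $\Theta$ becomes a holomorphic function $\widetilde\Theta(h,v,X)$ near $(0,0,1)$. The series used in Section 3 give $\log\eta=O(h^4)$, $\log C=O(h^3)$ and $\log G=\pi^2X^2h^2/12+O(h^3)$. Thus
$$\widetilde\Theta=h^2\big[(1-\pi^2/12)X^2-1\big]+O(h^3).$$

Equation (3.4) becomes
$$\log X+\frac{v(X+h)}{1-2h^2}=\frac12\widetilde\Theta(h,v,X).$$
At $h=v=0$ this reads $\log X=0$. So it has a locally unique holomorphic solution $X=\Phi(h,v)$ with $\Phi(0,0)=1$. By (4.3), $X_n\to1$, and hence $X_n=\Phi(1/\sqrt n,\ell/\sqrt n)$ for large $n$.

Modulo terms of degree three, the equation says $\log\Phi=-v\Phi-hv-\pi^2h^2/24$. This gives the stated Taylor coefficients.

### Part (b)

By (a), $k=\lceil x_n\rceil=\sqrt n+O(\log n)$. The second binomial coefficient in (1.4) is $k/(n+k-1)=O(h)$ times the first. The first is
$$\frac{n^k}{k!}\prod_{i=0}^{k-1}\Big(1+\frac in\Big)=\frac{n^k}{k!}\exp\Big(\frac12+O(h\log n)\Big).$$
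By Stirling's formula,
$$\log\frac{n^k}{k!}=\frac k2\log n+\Big(k-k\log\frac k{\sqrt n}\Big)-\frac12\log(2\pi k)+O(h).$$
The expression in large parentheses is stationary at $k=\sqrt n$, so it equals $\sqrt n+O(h\log^2n)$. Therefore
$$\mathrm{MI}(n)=\sqrt{\frac e{2\pi}}\;e^{\sqrt n}\,n^{\frac k2-\frac14}\,\big(1+O(h\log^2n)\big).$$
Inserting $k=\sqrt n-\log n+\log\pi+\theta_n+O(h\log^2n)$ gives the stated formula.

Fejér's theorem [KN, Ch. 1, §2] says that $(\psi(n))$ is equidistributed modulo $1$ if $\psi'(t)$ eventually decreases to $0$ and $t\psi'(t)\to\infty$. It applies to $\psi(t)=\sqrt t-\log(t/\pi)$. Since $x_n-\psi(n)\to0$, the sequence $\theta_n\equiv-x_n\pmod 1$ is equidistributed. ∎

## 6. Proof of Theorem 4

By Theorem 1, we must count the $n$ for which $x_n$ is an integer. Let $L$ be large, and put
$$\Delta=\{w\in\mathbb C:|w-L|\le L/2\},\qquad\Delta'=\{w\in\mathbb C:|w-L|\le L/4\}.$$
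The function
$$\chi(w)=e^w\,\Phi\big(e^{-w},(2w-\log\pi)e^{-w}\big)$$
is holomorphic near $\Delta$, and $\chi(\frac12\log n)=x_n$ whenever $\frac12\log n\in\Delta$. Uniformly on $\Delta$,
$$\chi(w)=e^w-2w+\log\pi+O(L^2e^{-L/2}).\tag{6.1}$$
In particular, $|e^{2w}|$ and $|\chi(w)|$ are at most $e^{3L}$ on $\Delta$.

Fix $\sigma=\frac12e^{-400}$, and let
$$Z=\{w=\tfrac12\log n:\ x_n\in\mathbb Z,\ |w-L|\le\sigma L\}.$$
It suffices to prove that $\#Z=O(L^2)$. The theorem then follows by summing over a geometric progression of values $L\le\frac12\log N$ with ratio $1+\sigma$.

**Step 1: an auxiliary polynomial.** Put $K=\lfloor L/30\rfloor$ and $J=K^2$. Let $E_1,\dots,E_J$ be the functions $e^{2pw}\chi(w)^q$ with $0\le p,q<K$. They take integer values on $Z$ and are bounded by $e^{6LK}$ on $\Delta$.

Given $w_1,\dots,w_J\in Z$, consider
$$\delta(z)=\det\big(E_\alpha(L+z(w_\beta-L))\big)_{\alpha,\beta=1}^J .$$
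This function is holomorphic on $|z|\le e^{400}$, where it is bounded by $J^Je^{6LKJ}$.

Expand each column in powers of $z$. For a given power, the coefficient vectors of different columns are proportional. So only terms that use $J$ distinct powers survive, and $\delta$ vanishes to order at least $J(J-1)/2$ at $0$. The Schwarz lemma and the inequality $L\le31K$ give, for large $L$,
$$|\delta(1)|\le\exp\big(J\log J+186J^2-200J(J-1)\big)<1 .$$
Since $\delta(1)$ is an integer, it is zero.

The matrix $(E_\alpha(w))_{\alpha\le J,\,w\in Z}$ therefore has rank less than $J$. Hence there is a nonzero polynomial $R$, of degree less than $K$ in each of two variables, such that
$$H(w)=R(e^{2w},\chi(w))$$
vanishes on $Z$. Normalize $R$ so that its largest coefficient has modulus $1$. Then
$$\max_\Delta|H|\le Je^{6LK}.\tag{6.2}$$

**Step 2: a lower bound for $H$.** Write $R(u,v)=\sum_qR_q(u)v^q$. Some $R_q$ has a coefficient of modulus $1$. By Cauchy's estimate, there is $u_0$ with $|u_0|=e^{2L}$ and $|R_q(u_0)|\ge1$.

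Write $u_0=e^{2\omega_0}$ with $\operatorname{Re}\omega_0=L$ and $0\le\operatorname{Im}\omega_0<\pi$. The points
$$\omega_j=\omega_0+2\pi ij,\qquad0\le j<K,$$
lie in $\Delta'$, because $2\pi K<L/4$. They all have the same value of $e^w$. By (6.1), the numbers $v_j=\chi(\omega_j)$ are therefore at mutual distance at least $1$. They also satisfy $|v_j|\le e^{3L}$.

Lagrange interpolation gives
$$R(u_0,v)=\sum_{j}H(\omega_j)\prod_{j'\ne j}\frac{v-v_{j'}}{v_j-v_{j'}} .$$
Comparing coefficients of $v^q$, we obtain
$$1\le K(1+e^{3L})^{K-1}\max_{\Delta'}|H|.\tag{6.3}$$

**Step 3: counting zeros.** A Blaschke factor of $\Delta$ with its zero in $\Delta'$ has modulus at most $4/5$ on $\Delta'$. Divide $H$ by the Blaschke factors of the points of $Z$ and apply the maximum principle. This gives
$$\max_{\Delta'}|H|\le(4/5)^{\#Z}\max_\Delta|H|.$$
Together with (6.2) and (6.3), this yields $\#Z=O(LK)=O(L^2)$. ∎
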